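\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title{Roth's theorem in finite quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Mid}{\operatorname{Mid}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
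\newtheorem{ex}[equation]{Example}

\begin{document}

\begin{abstract} I prove the counting form of Roth's theorem in every finite quandle in which the two ends of a random three-term progression are nearly independent. In particular, it holds uniformly over all finite self-distributive quasigroups. It also follows that a set of density $\delta$ in a finite group $G$ contains $c(\delta)|G|^{2}$ progressions $(x,xg,xg^{2})$, provided that $G$ has no non-trivial self-dual irreducible representation of small dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Several density theorems of additive combinatorics have been carried over to non-abelian groups: see \cite{KSV,Sol} for arbitrary finite groups, and \cite{Gow,BT,Tao,Aus,Pel,BHR} for quasirandom ones. The counting form of Roth's theorem has resisted, and it is the subject of this paper.

\begin{problem}\label{Q1} Given $\delta > 0$, is there $c > 0$ with the following property? If $G$ is a finite group and $A \subset G$ satisfies $|A| \geq \delta |G|$, then $x,xg,xg^{2} \in A$ for at least $c|G|^{2}$ pairs $(x,g)$.
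\end{problem}

For abelian groups the answer is positive, by the work of Roth \cite{Roth}, Varnavides \cite{Var} and Frankl, Graham and R\"odl \cite{FGR}. At the other extreme are Gowers' quasirandom groups \cite{Gow}, in which all non-trivial irreducible representations have large dimension. There $A$ contains about as many progressions as a random set of the same size. This was shown by Tao \cite{Tao} for $\mathrm{SL}_{d}(\F_{q})$, by Peluse \cite{Pel} for simple groups, and by Bhangale, Harsha and Roy \cite{BHR} in general. In an arbitrary large group one finds \emph{some} non-trivial progressions by passing to a coset of a large abelian subgroup, see \cite{Pyb,Sol}, but these are far too few. Problem \ref{Q1} is a special case of the question whether dense subsets of $G \times G$ contain many corners $(x,y),(gx,y),(x,gy)$, as one sees by considering $\{(x,y) : x^{-1}y \in A\}$. That question was answered by Austin \cite{Aus} for quasirandom groups, and it appears in Green's list of open problems \cite{Gre}.

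The triangle removal lemma counts the solutions of $xz = y^{2}$ in any finite group, as observed by Kr\'al', Serra and Vena \cite{KSV}. A progression $(x,y,z)$, however, satisfies
\begin{displaymath} z = yx^{-1}y, \end{displaymath}
and the two separated occurrences of $y$ defeat their argument. In place of associativity, this equation has a different structure. The map $x \mapsto yx^{-1}y$ is a reflection about the point $y$, and every such reflection takes progressions to progressions. It turns out to be useful to retain only this property.

\begin{definition}[Quandles] A \emph{quandle} is a non-empty set $X$ with bijections $s_{y} \colon X \to X$, $y \in X$, such that
\begin{equation}\label{axioms} s_{y}(y) = y \quad \text{and} \quad s_{y}s_{x}s_{y}^{-1} = s_{s_{y}(x)}, \qquad x,y \in X. \end{equation}
A \emph{progression} is a triple $(x,y,s_{y}(x))$, and $y$ is its \emph{midpoint}. The quandle is \emph{latin} if for all $x,z \in X$ there is exactly one $y \in X$ with $s_{y}(x) = z$.
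\end{definition}

A group with the maps $s_{y}(x) = yx^{-1}y$ is a quandle, called the \emph{core} of the group. A conjugacy class with the maps $s_{y}(x) = yxy^{-1}$ is another. Latin quandles are also known as (left) self-distributive quasigroups; see \cite{Sta} for a survey. The following quantity measures the dependence between the two \emph{ends} of a progression, and pays no attention to the midpoint.

\begin{definition}[Discrepancy] The \emph{discrepancy} of a finite quandle $X$ is
\begin{displaymath} \disc(X) := \max_{A,B \subset X} \frac{1}{|X|^{2}} \Big| |\{(x,y) \in A \times X : s_{y}(x) \in B\}| - |A||B| \Big|. \end{displaymath}
\end{definition}

The main result says that control of the ends is all one needs.

\begin{thm}\label{main} For every $\delta > 0$ there is $c = c(\delta) > 0$ such that the following holds. If $X$ is a finite quandle with $\disc(X) \leq c$, then every set $A \subset X$ with $|A| \geq \delta |X|$ contains at least $c|X|^{2}$ progressions.
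\end{thm}

For a finite group $G$, let $D(G)$ be the least dimension of a non-trivial irreducible complex representation of $G$ which is self-dual, that is, has real character. Set $D(G) = \infty$ if there is none.

\begin{cor}\label{groupCor} The conclusion of Problem \ref{Q1} holds for all finite groups with $D(G) \geq 1/c(\delta)$. In particular, there is $C(\delta)$ such that it holds whenever $G$ has no composition factor of even order at most $C(\delta)$.
\end{cor}

In contrast with \cite{BHR}, any number of low-dimensional representations is allowed, as long as they are not self-dual. So the groups may be very far from quasirandom, and $A$ need not contain the random number of progressions. The corollary applies to arbitrary iterated extensions of large simple groups and groups of odd order. It also applies to some solvable groups with large $2$-subgroups, such as $G = \F_{2^{k}} \rtimes \F_{2^{k}}^{\times}$, for which $D(G) = 2^{k} - 1$.

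\begin{cor}\label{latinCor} The conclusion of Theorem \ref{main} holds in
\begin{itemize}
\item[(a)] every finite latin quandle,
\item[(b)] every Moufang loop of odd order, for the triples $(x,y,yx^{-1}y)$,
\item[(c)] the conjugacy class of an element $a$ of a finite group, for the triples $(x,y,yxy^{-1})$, provided that $|\chi(a)| \leq c(\delta)\chi(1)$ for all non-trivial irreducible characters $\chi$.
\end{itemize}
\end{cor}

I do not settle Problem \ref{Q1} for all groups. Without an assumption on $D(G)$, the method does not even give the two-point consequence that $x,xg^{2} \in A$ for $c|G|^{2}$ pairs $(x,g)$. This is a finitary relative of a recent question of Bergelson and Rodr\'iguez-Mart\'in \cite[Question 1.36]{BRM}. Also, the proof is by compactness, and it yields no explicit value for $c(\delta)$.

\subsection{Symmetric sets and the plan of the proof} If Theorem \ref{main} fails, then an ultraproduct of counterexamples is a quandle $X$ with a probability measure $\mu$, and it has a subset $A$ of positive measure such that the function
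\begin{displaymath} r(y) := \mu(A \cap s_{y}A) \end{displaymath}
vanishes almost everywhere on $A$. In an abelian group $r$ is almost periodic, and one concludes as in Furstenberg's proof of Roth's theorem \cite{Fur}. In a quandle, I only prove a local version of almost periodicity. It holds on \emph{symmetric sets}, the sets which are preserved by the reflections about almost all of their own points. There are three steps.
\begin{itemize}
\item The function $r$ is a countable sum of functions, each of which is supported on a symmetric set and is \emph{tame} there. This means that it lies in a separable invariant subspace (Proposition \ref{decomposition}).
\item A reflection takes a symmetric set either to itself or to a disjoint set. This allows one to localise to a single symmetric set, on which any given finite number of the summands are tame (Proposition \ref{localisation}).
\item Tame functions are almost periodic (Proposition \ref{tameImpliesAP}). The reason is that quandles of small discrepancy have a uniform Kazhdan property.
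\end{itemize}
The first step is the heart of the matter. It rests on the observation that the second identity in \eqref{axioms} survives when the operators $f \mapsto f \circ s_{y}^{-1}$ are compressed to certain subspaces which they do \emph{not} preserve. The general technique of finding structure in ultraproducts through compact operators is due to Szegedy, see \cite{Sze}; ultraproducts of quasirandom groups were studied by Bergelson and Tao \cite{BT}.

\subsection{Notation} Averages are denoted by $\E$. For a finite quandle $X$, I write $\Gamma(X)$ for the permutation group generated by the maps $s_{y}$, and $\Delta(X)$ for its commutator subgroup. By \eqref{axioms},
\begin{equation}\label{automorphism} gs_{y}g^{-1} = s_{gy}, \qquad g \in \Gamma(X), \: y \in X. \end{equation}
The quandle is \emph{connected} if $\Gamma(X)$ is transitive. A \emph{subquandle} is a non-empty set $Y \subset X$ with $s_{y}Y = Y$ for all $y \in Y$. For example, the orbits of $\Gamma(X)$ are subquandles. Hilbert spaces are complex, and need not be separable. The Hilbert--Schmidt and trace norms are denoted by $\|\cdot\|_{\HS}$ and $\|\cdot\|_{\tr}$.

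\section{Finite quandles of small discrepancy}

\subsection{Examples} I first deduce the corollaries from Theorem \ref{main}.

\begin{proof}[Proof of Corollaries \ref{groupCor} and \ref{latinCor}] Define $Mf(x) := \E_{y} f(s_{y}x)$. The discrepancy is at most the $L^{2}$-norm of $M$ on functions of mean zero.

In the core of $G$, the substitution $y = xg$ gives $Mf(x) = \E_{g} f(xg^{2})$. For an irreducible representation $\rho$ one has $\E_{g} \rho(g^{2}) = (\nu(\rho)/\dim \rho)I$. Here $\nu(\rho)$ is the Frobenius--Schur indicator, which equals $\pm 1$ if $\rho$ is self-dual, and $0$ otherwise. Hence $\disc(G) \leq 1/D(G)$, and the first claim of Corollary \ref{groupCor} follows.

For the second claim, let $\rho$ be non-trivial, irreducible and self-dual, with $\dim \rho < 1/c(\delta)$. The group $\rho(G)$ has even order, since otherwise squaring would permute it, and $\nu(\rho) = 0$. By Jordan's theorem, $\rho(G)$ has an abelian normal subgroup of index at most some $C(\delta) \geq 2$. So $\rho(G)$, and hence $G$, has a composition factor of even order at most $C(\delta)$.

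A latin quandle has discrepancy zero, which gives (a). In a Moufang loop, the maps $s_{y}(x) = yx^{-1}y$ define a quandle, any two elements generate a group, and the order of every element divides the order of the loop, see \cite{Bru}. If that order is odd, then $yx^{-1}y = z$ can be solved for $y$ in the group generated by $x$ and $z$. By finiteness the quandle is latin, and (b) follows. In (c), the operator $M$ is the normalised class sum acting in a transitive permutation representation. Its norm on functions of mean zero is therefore at most $\max_{\chi \neq 1} |\chi(a)|/\chi(1)$. \end{proof}

Neither the bound on the discrepancy nor the second identity in \eqref{axioms} can be omitted from Theorem \ref{main}.

\begin{ex} Let $X = \{e_{i} - e_{j} : i \neq j\} \subset \R^{n}$ and $s_{y}(x) = \langle x,y \rangle y - x$. This is a quandle, connected for $n \geq 4$. The set $A = \{e_{i} - e_{j} : i < j\}$ has density $1/2$. If $x \in A$ and $y$ have disjoint supports, then $s_{y}(x) = -x \notin A$. So $A$ contains at most $4|X|^{2}/n$ progressions.
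\end{ex}

\begin{ex} On $\F_{2}^{n} \setminus \{0\}$, let $s_{y}(y) = y$ and $s_{y}(x) = x + y$ for $x \neq y$. These maps are bijections, and midpoints exist and are unique. Yet the complement of a hyperplane contains only constant progressions.
\end{ex}

\subsection{A uniform Kazhdan property} Let $X$ be a finite connected quandle. By \eqref{automorphism}, the maps $s_{y}$ are all conjugate in $\Gamma(X)$, so
\begin{equation}\label{sameCoset} s_{x}\Delta(X) = s_{y}\Delta(X), \qquad x,y \in X. \end{equation}
Thus $\Gamma(X) = \Delta(X)\langle s_{x} \rangle$ for any $x \in X$. Since $s_{x}$ fixes $x$, the group $\Delta(X)$ is transitive.

In the next proof, Grothendieck's inequality is used to pass from discrepancy to spectral information, as in the work of Conlon and Zhao \cite{CZ}.

\begin{lemma}\label{kazhdan} Let $X$ be a finite connected quandle with $\disc(X) \leq 1/16$. If $\rho$ is a finite-dimensional unitary representation of $\Gamma(X)$, then every vector $v$ satisfies
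\begin{displaymath} \|\rho(g)v - v\| \leq 16 \, \E_{y} \|\rho(s_{y})v - v\|, \qquad g \in \Delta(X). \end{displaymath}
\end{lemma}

\begin{proof} Assume first that $\rho$ is irreducible and $\dim \rho > 1$. By \eqref{automorphism} and Schur's lemma, $\E_{y} \rho(s_{y}) = \lambda I$ for a scalar $\lambda$. I claim that $t := 1 - |\lambda|^{2} \geq 1/4$.

Write $a_{x} := \rho(s_{x}) - \lambda I$, and equip the matrices with the inner product $\tr(b^{\ast}a)/\dim \rho$. The elements $s_{x}$ are conjugate, so each $\rho(s_{x})$ has normalised trace $\lambda$. Consequently
\begin{displaymath} \|a_{x}\|^{2} = t, \qquad \E_{x} a_{x} = 0, \qquad \E_{x} a_{x}^{\ast}a_{x} = tI. \end{displaymath}
Here $t > 0$, since otherwise $\rho$ would act by scalars. For $z = s_{y}(x)$, the identity \eqref{axioms} gives
\begin{displaymath} (a_{z} - a_{x})\rho(s_{y}) = a_{y}a_{x} - a_{x}a_{y}. \end{displaymath}
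As $\E_{x,y} \|a_{y}a_{x}\|^{2} = t^{2}$, it follows that
\begin{equation}\label{upper} \E_{x,y} \|a_{z} - a_{x}\|^{2} \leq 4t^{2}. \end{equation}

For a lower bound, let $m$ be the law of $(x,z)$ minus the uniform law on $X \times X$. Then $|\sum_{x,z} m(x,z)\epsilon_{x}\epsilon'_{z}| \leq 4\disc(X)$ for all choices of signs $\epsilon_{x},\epsilon'_{z}$. The real Grothendieck inequality \cite{Pis} says that this bound grows by a factor less than $2$ when products of signs are replaced by inner products of unit vectors in a real Hilbert space. Since $\E_{x} a_{x} = 0$, we obtain
\begin{displaymath} \E_{x,y} \operatorname{Re} \langle a_{x},a_{z} \rangle \leq 8t\disc(X) \leq t/2. \end{displaymath}
So the left hand side of \eqref{upper} is at least $t$, and $t \geq 1/4$.

For general $\rho$, write $v = v_{0} + v_{1}$, where $v_{0}$ lies in the sum of the one-dimensional subrepresentations and $v_{1}$ is orthogonal to it. Then $\Delta(X)$ fixes $v_{0}$, so $\|\rho(g)v - v\| \leq 2\|v_{1}\|$ for $g \in \Delta(X)$. By the claim,
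\begin{displaymath} (1 - \sqrt{3}/2)\|v_{1}\| \leq \|v_{1} - \E_{y}\rho(s_{y})v_{1}\| \leq \E_{y} \|v - \rho(s_{y})v\|. \end{displaymath}
The lemma follows, because $1 - \sqrt{3}/2 > 1/8$. \end{proof}

\section{Symmetric sets in limit quandles}

\subsection{Limit quandles} Fix a non-principal ultrafilter $\calU$ on $\N$.

\begin{definition} A \emph{limit quandle} is an ultraproduct $X = \prod_{\calU} X_{n}$ of finite quandles with $\lim_{\calU} \disc(X_{n}) = 0$. It is \emph{connected} if $X_{n}$ is connected for $\calU$-most $n$.
\end{definition}

An \emph{internal set} is an ultraproduct of subsets of the $X_{n}$. An \emph{internal function} is one of the form $f(x) = \lim_{\calU} f_{n}(x_{n})$, with $f_{n}$ uniformly bounded. I will use the following standard facts about Loeb measure, see for instance \cite{ES,BT}.
\begin{itemize}
\item There is a complete probability measure $\mu$ on $X$ such that $\int f \, d\mu = \lim_{\calU} \E f_{n}$ for internal functions. Every measurable set, and every bounded measurable function, agrees a.e.\ with an internal one. Ultraproducts of bijections preserve $\mu$.
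\item The corresponding measure $\mu_{2}$ on $X \times X$ extends $\mu \times \mu$, and Fubini's theorem holds for bounded $\mu_{2}$-measurable functions.
\end{itemize}
From now on, equality, inclusion and disjointness of measurable subsets of $X$ are understood up to null sets.

Let $\Gamma$ and $\Delta$ be the ultraproducts of the groups $\Gamma(X_{n})$ and $\Delta(X_{n})$. They act unitarily on $L^{2} := L^{2}(\mu)$ by $U_{g}f = f \circ g^{-1}$. Write $S_{y} := U_{s_{y}}$, so that
\begin{equation}\label{braid} S_{y}S_{x} = S_{z}S_{y}, \qquad z = s_{y}(x). \end{equation}
For $\phi,\psi \in L^{2}$, the functions $y \mapsto \langle S_{y}\phi,\psi \rangle$ and $(x,y) \mapsto \langle S_{y}^{\pm 1}S_{x}^{\pm 1}\phi,\psi \rangle$ are uniform limits of internal functions, hence measurable. The assumption on the discrepancy becomes
\begin{equation}\label{mixing} \int \langle S_{y}\phi,\psi \rangle \, d\mu(y) = \int \phi \, d\mu \int \bar{\psi} \, d\mu, \qquad \phi,\psi \in L^{2}. \end{equation}
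Indeed, this holds for indicators of internal sets, and these span a dense subspace.

For $h \in L^{\infty}(\mu)$, define the operator
\begin{displaymath} \pi(h) := \int h(y)S_{y} \, d\mu(y) \end{displaymath}
as a weak integral. Then $\|\pi(h)\| \leq \|h\|_{1}$, and \eqref{automorphism} gives
\begin{equation}\label{equivariance} U_{g}\pi(h)U_{g}^{\ast} = \pi(U_{g}h), \qquad g \in \Gamma. \end{equation}

\begin{lemma}\label{compact} The operators $\pi(h)$ are compact. \end{lemma}

\begin{proof} By \eqref{mixing}, we have $|\langle \pi(h)1_{A},1_{B} \rangle| \leq \|h\|_{\infty}\mu(A)\mu(B)$ for all measurable $A,B$. So the compression of $\pi(h)$ to the functions measurable with respect to a finite partition has a kernel bounded by $\|h\|_{\infty}$, and hence Hilbert--Schmidt norm at most $\|h\|_{\infty}$. Any finite subset of $L^{2}$ can be approximated by such functions, for a single partition. Thus $\|\pi(h)\|_{\HS} \leq \|h\|_{\infty}$. \end{proof}

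\subsection{Reflections of symmetric sets} Let $X$ be a limit quandle. For a measurable set $Y$, let $L^{2}(Y)$ be the space of functions in $L^{2}$ vanishing outside $Y$.

\begin{definition}[Symmetric sets] A measurable set $Y \subset X$ is \emph{symmetric} if $\mu(Y) > 0$ and $s_{y}Y = Y$ for a.e.\ $y \in Y$. \end{definition}

The intersection of two symmetric sets is null or symmetric. If $Y$ is symmetric and $g \in \Gamma$, then $gY$ is symmetric by \eqref{automorphism}.

\begin{lemma}\label{dichotomy} Let $Y$ be symmetric.
\begin{itemize}
\item[(i)] For a.e.\ $y \notin Y$, the sets $Y$ and $s_{y}Y$ are disjoint.
\item[(ii)] For $\phi,\psi \in L^{2}(Y)$, one has $\int_{Y} \langle S_{y}\phi,\psi \rangle \, d\mu(y) = \int \phi \, d\mu \int \bar{\psi} \, d\mu$.
\item[(iii)] If $C \supset Y$ is symmetric and $\mu(Y) > \mu(C)/2$, then $Y = C$.
\end{itemize}
\end{lemma}

\begin{proof} By \eqref{mixing}, we have $\int \mu(Y \cap s_{y}Y) \, d\mu(y) = \mu(Y)^{2}$. The points $y \in Y$ already contribute $\mu(Y)^{2}$, which proves (i). Part (ii) follows from (i) and \eqref{mixing}. If $C \setminus Y$ has positive measure in (iii), then by (i) it contains a point $y$ for which $s_{y}Y \subset C \setminus Y$. Hence $2\mu(Y) \leq \mu(C)$, a contradiction. \end{proof}

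The gap in (iii) allows one to remove the exceptional points from the definition.

\begin{lemma}\label{exact} Every symmetric set $Y$ agrees, up to a null set, with an ultraproduct of subquandles $Y_{n} \subset X_{n}$ which is a connected limit quandle.
\end{lemma}

\begin{proof} We may assume that $Y = \prod_{\calU} Y_{n}^{0}$ is internal. If $g \in \Gamma$ and $\mu(Y \cap gY) > \mu(Y)/2$, then Lemma \ref{dichotomy}(iii), applied to $Y \cap gY \subset Y$, shows that $gY = Y$. So the subgroup $\{g \in \Gamma : \mu(gY \triangle Y) = 0\}$ is exactly the ultraproduct of the sets
\begin{displaymath} G_{n} := \{g \in \Gamma(X_{n}) : |Y_{n}^{0} \cap gY_{n}^{0}| \geq \tfrac{3}{4}|Y_{n}^{0}|\}. \end{displaymath}
By {\L}o\'s's theorem, $G_{n}$ is a subgroup for $\calU$-most $n$. By Lemma \ref{dichotomy}(i), the ultraproduct of the sets $Y_{n}^{1} := \{y \in X_{n} : s_{y} \in G_{n}\}$ agrees with $Y$ up to a null set. By \eqref{axioms}, these sets are subquandles for $\calU$-most $n$.

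Let $Y_{n} \subset Y_{n}^{1}$ be a minimal subquandle with $|Y_{n}| \geq \tfrac{2}{3}|Y_{n}^{1}|$. The ultraproduct of the $Y_{n}$ is symmetric, so it agrees with $Y$ by Lemma \ref{dichotomy}(iii). In particular $\lim_{\calU} |Y_{n}|/|Y_{n}^{1}| = 1$. Applying Lemma \ref{dichotomy}(ii) to the ultraproducts of the sets which attain $\disc(Y_{n})$, we see that $\lim_{\calU} \disc(Y_{n}) = 0$.

It remains to check connectedness. If a union of orbits of $\Gamma(Y_{n})$ has density $t$ in $Y_{n}$, then $t(1 - t) \leq \disc(Y_{n})$. For $\calU$-most $n$ this excludes $t \in [1/3,2/3]$. Adding orbits one at a time, we infer that a single orbit has density greater than $2/3$, and hence at least $1 - \tfrac{3}{2}\disc(Y_{n})$. This orbit is a subquandle, so it equals $Y_{n}$ for $\calU$-most $n$ by minimality. \end{proof}

The complement of a symmetric set is usually not symmetric. It is, however, evenly covered by reflected copies of the set, and this is enough for pigeonholing.

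\begin{proposition}\label{localisation} Let $Y_{1},\ldots,Y_{N}$ be symmetric sets, and let $w$ be a bounded measurable real function with $\int w \, d\mu > 0$. Then there is a symmetric set $C$ with $\int_{C} w \, d\mu > 0$ such that, for each $j$, the set $C$ is either contained in $Y_{j}$ or disjoint from $Y_{j}$.
\end{proposition}

\begin{proof} For $N = 0$, take $C = X$. Suppose that $C$ works for $Y_{1},\ldots,Y_{N - 1}$, and let $Y := C \cap Y_{N}$. If $Y$ is null, we are done. Otherwise $Y$ is symmetric, and Lemma \ref{dichotomy}(ii), applied in $C$ to the functions $1_{Y}$ and $w1_{C}$, gives
\begin{displaymath} \int_{C} \Big( \int_{s_{y}Y} w \, d\mu \Big) \, d\mu(y) = \mu(Y)\int_{C} w \, d\mu > 0. \end{displaymath}
For a.e.\ $y \in C$, the symmetric set $s_{y}Y$ is contained in $C$, and it is either equal to $Y$ or disjoint from $Y$. In the second case it is disjoint from $Y_{N}$. Replace $C$ by $s_{y}Y$ for one such $y$ at which the inner integral is positive. \end{proof}

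\section{Tame functions and almost periodicity}

\begin{definition}[Tame functions] Let $Y$ be a symmetric set. A function is \emph{tame on $Y$} if it belongs to a separable closed subspace $V \subset L^{2}(Y)$ such that $S_{y}V = V$ for a.e.\ $y \in Y$. \end{definition}

If $f$ is tame on $Y$, and $C \subset Y$ is symmetric, then $f1_{C}$ is tame on $C$: use the closure of $1_{C}V$.

In the rest of this section, $X$ is a \emph{connected} limit quandle. A function $f \in L^{2}$ is \emph{almost periodic} if $\{U_{g}f : g \in \Delta\}$ is precompact in $L^{2}$. These functions form a closed subspace which contains the constants and is closed under $f \mapsto \bar{f}$ and $f \mapsto |f|$. So it equals $L^{2}(\calK)$ for a $\sigma$-algebra $\calK$. Let $\Pi$ be the conditional expectation onto $\calK$. Since $\Delta$ is normal in $\Gamma$, the projection $\Pi$ commutes with $U_{g}$ for all $g \in \Gamma$.

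\begin{proposition}\label{tameImpliesAP} Every function which is tame on $X$ is almost periodic. \end{proposition}

The proof plays amenability against the Kazhdan property. The first step is an operator version of the Choquet--Deny theorem \cite{CD}, and the second is the usual passage to almost invariant Hilbert--Schmidt operators, as in \cite{Bek}.

\begin{proof} If the claim fails, we may project a separable invariant subspace by $I - \Pi$. This gives a non-zero separable closed subspace $V \perp L^{2}(\calK)$ with $S_{y}V = V$ for a.e.\ $y$. In Steps 1 and 2 all operators act on $V$, and only such points $y$ are considered. Since $V$ is separable, $y \mapsto S_{y}$ is strongly measurable. Let
\begin{displaymath} \Phi(T) := \int S_{y}TS_{y}^{\ast} \, d\mu(y) \quad \text{and} \quad \Phi^{\ast}(R) := \int S_{y}^{\ast}RS_{y} \, d\mu(y). \end{displaymath}
Then $\Phi$ is a positive, trace preserving contraction of the trace class, and $\Phi^{\ast}$ is its dual, acting on bounded operators. By \eqref{braid}, and since $s_{y}$ preserves $\mu$, both maps commute with conjugation by $S_{y}$.

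\emph{Step 1: if $\Phi^{\ast}(R) = R$, then $D_{y} := S_{y}^{\ast}RS_{y} - R = 0$ for a.e.\ $y$.} Since $\int D_{y} \, d\mu(y) = 0$, expanding the square gives
\begin{equation}\label{variance} \Phi^{\ast}(R^{\ast}R) - R^{\ast}R = \int D_{y}^{\ast}D_{y} \, d\mu(y) =: Q \geq 0. \end{equation}
Each $D_{y}$ is again fixed by $\Phi^{\ast}$. So \eqref{variance}, with $D_{y}$ in place of $R$, shows that $\Phi^{\ast}(D_{y}^{\ast}D_{y}) \geq D_{y}^{\ast}D_{y}$. Integrating gives $\Phi^{\ast}(Q) \geq Q$. Therefore, for all $k \geq 1$,
\begin{displaymath} kQ \leq \sum_{j = 0}^{k - 1} (\Phi^{\ast})^{j}(Q) = (\Phi^{\ast})^{k}(R^{\ast}R) - R^{\ast}R \leq \|R\|^{2}I. \end{displaymath}
Hence $Q = 0$, and $D_{y} = 0$ a.e.\ by the separability of $V$.

\emph{Step 2: almost invariant operators.} Let $\mathcal{N}$ be the closure of the range of $I - \Phi$ in the trace class. Its annihilator consists of the fixed points of $\Phi^{\ast}$. The quotient by $\mathcal{N}$ is separable, so countably many of these fixed points separate its elements. Fix a rank one orthogonal projection $\omega$. By Step 1,
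\begin{displaymath} S_{y}\omega S_{y}^{\ast} - \omega \in \mathcal{N} \quad \text{for a.e. } y. \end{displaymath}
The averages $\Phi_{k} := k^{-1}\sum_{j = 0}^{k - 1} \Phi^{j}$ tend to zero pointwise on $\mathcal{N}$. Set $T_{k} := \Phi_{k}(\omega)^{1/2}$, so that $\|T_{k}\|_{\HS} = 1$. The Powers--St{\o}rmer inequality \cite{PS} states that $\|a^{1/2} - b^{1/2}\|_{\HS}^{2} \leq \|a - b\|_{\tr}$ for positive operators. It gives
\begin{displaymath} \|S_{y}T_{k}S_{y}^{\ast} - T_{k}\|_{\HS}^{2} \leq \|\Phi_{k}(S_{y}\omega S_{y}^{\ast} - \omega)\|_{\tr} \to 0 \quad \text{for a.e. } y. \end{displaymath}

\emph{Step 3: an invariant operator.} Every Hilbert--Schmidt operator $T$ on $L^{2}$ satisfies
\begin{equation}\label{limitKazhdan} \|U_{g}TU_{g}^{\ast} - T\|_{\HS} \leq 16\int \|S_{y}TS_{y}^{\ast} - T\|_{\HS} \, d\mu(y), \qquad g \in \Delta. \end{equation}
Indeed, if $T$ is a finite sum of operators $\langle \cdot,\phi \rangle \psi$ with $\phi,\psi$ internal, then \eqref{limitKazhdan} is the limit of Lemma \ref{kazhdan} for the conjugation action of $\Gamma(X_{n})$ on the operators on $L^{2}(X_{n})$. The general case follows by density.

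Extend $T_{k}$ by zero to $L^{2}$. By Step 2 and dominated convergence, the right hand side of \eqref{limitKazhdan} is at most $1/2$ for $T = T_{k}$ and $k$ large. Consider the element of least norm in the closed convex hull of $\{U_{g}T_{k}U_{g}^{\ast} : g \in \Delta\}$. It is a non-zero positive compact operator, it commutes with $U_{g}$ for $g \in \Delta$, and its range is orthogonal to $L^{2}(\calK)$. An eigenspace for a positive eigenvalue is finite-dimensional and $\Delta$-invariant, so it is also contained in $L^{2}(\calK)$. This is a contradiction. \end{proof}

Next, I adapt the almost periodic part of Furstenberg's argument \cite{Fur}. For a measurable set $A$, write
\begin{displaymath} \Mid(A) := \{y : \mu(A \cap s_{y}A) > 0\}. \end{displaymath}

\begin{proposition}\label{apRoth} If $A \subset X$ is measurable and $K \in \calK$, then
\begin{displaymath} \mu(K \cap \Mid(A)) \geq \mu(K \cap A)^{2}. \end{displaymath}
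\end{proposition}

\begin{proof} For bounded real functions, write
\begin{displaymath} \Lambda(\phi,h,\psi) := \langle \pi(h)\phi,\psi \rangle = \iint \phi(x)h(y)\psi(s_{y}x) \, d\mu(x) \, d\mu(y). \end{displaymath}
I first claim that
\begin{equation}\label{characteristic} \Lambda(\phi,h,\psi) = \Lambda(\Pi\phi,h,\Pi\psi), \qquad h \in L^{\infty}(\calK). \end{equation}
Given $\epsilon > 0$, choose bounded functions $h_{1},\ldots,h_{m}$ which are $\epsilon$-dense, in $L^{1}$, in the $\Delta$-orbit of $h$. Let $\|f\|_{2} \leq 1$. By \eqref{equivariance}, each function $U_{g}\pi(h)f = \pi(U_{g}h)U_{g}f$, $g \in \Delta$, lies within $\epsilon$ of the image of the unit ball under some $\pi(h_{j})$. These images are precompact by Lemma \ref{compact}, so $\pi(h)f$ is almost periodic. The same argument applies to $\pi(h)^{\ast}$. Thus $\pi(h) = \Pi\pi(h)\Pi$, which is \eqref{characteristic}.

Let $F \colon X \to [0,1]$ be an internal representative of $\Pi 1_{A}$. Fix $o \in X$, and set $F' := F \circ s_{o}$, which is also almost periodic. Replace $K$ and $\Mid(A)$ by internal representatives. Below, $\E$ denotes the $\calU$-limit of finite averages, and $g$ ranges over $\Delta$. All functions and sets in these averages are internal, so they can be manipulated as finite sums. In particular, $gy$ is uniformly distributed for \emph{every} fixed $y$, because the groups $\Delta(X_{n})$ are transitive.

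Fix $\eta > 0$. By precompactness, there is a finite partition $\calP \subset \calK$ into internal sets of positive measure such that all the functions $F \circ g$ and $F' \circ g$ are within $\eta$, in $L^{2}$, of $\calP$-measurable functions. If $f$ is one of these functions, then
\begin{displaymath} \sum_{B \in \calP} \mu(B) \, \E_{x,y \in B} |f(x) - f(y)|^{2} \leq 2\eta^{2}. \end{displaymath}
Averaging over $g$, we find $B \in \calP$ with
\begin{equation}\label{smallOsc} \E_{g}\E_{x,y \in B} \left( |F(gx) - F(gy)|^{2} + |F'(gx) - F'(gy)|^{2} \right) \leq 4\eta^{2}. \end{equation}
I will estimate the quantity
\begin{displaymath} J := \E_{g}\E_{x,y \in B} \, F(gx)1_{K}(gy)F(gs_{y}x) \end{displaymath}
from both sides.

For fixed $y$, the map $g \mapsto g' := s_{o}^{-1}gs_{y}$ is a bijection of $\Delta$, by \eqref{sameCoset}. Since $s_{y}(y) = y$, we have
\begin{displaymath} F(gs_{y}x) - F(gy) = F'(g'x) - F'(g'y). \end{displaymath}
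So \eqref{smallOsc} shows that each of the factors $F(gx)$ and $F(gs_{y}x)$ can be replaced by $F(gy)$ at a cost of at most $2\eta$. Hence
\begin{equation}\label{lowerJ} J + 4\eta \geq \int_{K} F^{2} \, d\mu \geq \Big( \int_{K} F \, d\mu \Big)^{2} = \mu(K \cap A)^{2}. \end{equation}

For the upper bound, fix $g$, and note that $gs_{y}x = s_{gy}(gx)$ and $gB \in \calK$. By \eqref{characteristic}, the inner average in $J$ equals
\begin{displaymath} \frac{\Lambda(F1_{gB},1_{K \cap gB},F)}{\mu(B)^{2}} = \frac{\Lambda(1_{A \cap gB},1_{K \cap gB},1_{A})}{\mu(B)^{2}} \leq \frac{\mu(K \cap \Mid(A) \cap gB)}{\mu(B)}. \end{displaymath}
The inequality holds because the $x$-integral is at most $\mu(B)$, and vanishes for $y \notin \Mid(A)$. Averaging over $g$ gives $J \leq \mu(K \cap \Mid(A))$. Compare this with \eqref{lowerJ}, and let $\eta \to 0$. \end{proof}

\section{Self-distributivity implies local tameness}

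In this section $X$ is an arbitrary limit quandle. The following proposition supplies the symmetric sets and the tame functions to which the previous two sections will be applied.

\begin{proposition}\label{decomposition} Let $f \in L^{2}$. There are at most countably many symmetric sets $Y_{j}$, and functions $r_{j}$ tame on $Y_{j}$, such that
\begin{displaymath} \langle S_{y}f,f \rangle = \sum_{j} r_{j}(y) \quad \text{for a.e. } y \in X. \end{displaymath}
\end{proposition}

\begin{proof} By Lemma \ref{compact}, the $C^{\ast}$-algebra $\mathcal{A}$ generated by the operators $\pi(h)$, $h \in L^{\infty}(\mu)$, consists of compact operators. Hence $L^{2}$ is the orthogonal sum of a subspace annihilated by $\mathcal{A}$ and a family of invariant subspaces on which $\mathcal{A}$ acts non-trivially and irreducibly, see \cite[Section 1.4]{Arv}.

Write $f = f_{0} + \sum_{j \geq 1} f_{j}$ accordingly, where $f_{0}$ is annihilated by $\mathcal{A}$. If $i \neq j$, or if $i = j = 0$, then $\langle \pi(h)f_{i},f_{j} \rangle = 0$ for all $h$, so $\langle S_{y}f_{i},f_{j} \rangle = 0$ for a.e.\ $y$. Thus
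\begin{displaymath} \langle S_{y}f,f \rangle = \sum_{j \geq 1} \langle S_{y}f_{j},f_{j} \rangle \quad \text{for a.e. } y. \end{displaymath}
It now suffices to fix one of the irreducible subspaces $H$, and to find a symmetric set on which all the functions
\begin{displaymath} r_{\phi,\psi}(y) := \langle S_{y}\phi,\psi \rangle, \qquad \phi,\psi \in H, \end{displaymath}
are tame.

\emph{Step 1: $H$ is separable.} Let $(e_{\alpha})$ be an orthonormal basis of $L^{2}$, and let $\phi \in L^{2}$. By Bessel's inequality, every finite partial sum of
\begin{displaymath} \sum_{\alpha} \int |\langle S_{y}\phi,e_{\alpha} \rangle|^{2} \, d\mu(y) \end{displaymath}
is at most $\|\phi\|_{2}^{2}$. So only countably many terms are non-zero, and all the vectors $\pi(h)\phi$ lie in the closed span of the corresponding $e_{\alpha}$. Likewise, the vectors $\pi(h)^{\ast}\phi$ span a separable space. Starting from a non-zero $\phi \in H$ and iterating, we obtain a non-zero separable closed $\mathcal{A}$-invariant subspace of $H$. It equals $H$ by irreducibility.

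\emph{Step 2: compressing the identity \eqref{braid}.} Let $P$ be the orthogonal projection onto $H$, and set
\begin{displaymath} \theta_{y} := PS_{y}|_{H}. \end{displaymath}
The operators $S_{y}$ need not preserve $H$, but their averages $\pi(h)$ do. So, for any \emph{fixed} vectors $\phi \in H$ and $\xi \perp H$,
\begin{equation}\label{weaklyNull} \langle S_{x}\phi,\xi \rangle = 0 \quad \text{for a.e. } x. \end{equation}
Fix $\phi,\psi \in H$ and $y \in X$, and apply \eqref{weaklyNull} with $\xi = (I - P)S_{y}^{\ast}\psi$. This gives
\begin{displaymath} \langle S_{y}S_{x}\phi,\psi \rangle = \langle \theta_{y}\theta_{x}\phi,\psi \rangle \quad \text{for a.e. } x. \end{displaymath}
Both sides are $\mu_{2}$-measurable in $(x,y)$; for the right hand side, expand in a countable orthonormal basis of $H$. By Fubini's theorem and Step 1,
\begin{equation}\label{multiplicative} PS_{y}S_{x}|_{H} = \theta_{y}\theta_{x} \quad \text{for $\mu_{2}$-a.e. } (x,y). \end{equation}
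Since $H$ is invariant under the operators $\pi(h)^{\ast}$, the same reasoning proves \eqref{multiplicative} with either factor replaced by its adjoint.

Write $z = s_{y}(x)$. The maps taking $(x,y)$ to $(y,x)$, $(y,z)$ and $(z,y)$ are ultraproducts of bijections, so they preserve $\mu_{2}$. We may therefore apply \eqref{multiplicative} to both sides of $S_{y}S_{x} = S_{z}S_{y}$, and to both sides of the equivalent identity $S_{x}S_{y}^{\ast} = S_{y}^{\ast}S_{z}$. The result is
\begin{equation}\label{compressed} \theta_{y}\theta_{x} = \theta_{z}\theta_{y} \quad \text{and} \quad \theta_{x}\theta_{y}^{\ast} = \theta_{y}^{\ast}\theta_{z} \quad \text{for $\mu_{2}$-a.e. } (x,y). \end{equation}

\emph{Step 3: each $\theta_{y}$ is a multiple of a unitary.} Combining the two identities in \eqref{compressed}, we get
\begin{displaymath} (\theta_{y}^{\ast}\theta_{y})\theta_{x} = \theta_{y}^{\ast}\theta_{z}\theta_{y} = \theta_{x}(\theta_{y}^{\ast}\theta_{y}) \quad \text{and} \quad (\theta_{y}\theta_{y}^{\ast})\theta_{z} = \theta_{y}\theta_{x}\theta_{y}^{\ast} = \theta_{z}(\theta_{y}\theta_{y}^{\ast}). \end{displaymath}
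Hence, for a.e.\ $y$, the self-adjoint operators $\theta_{y}^{\ast}\theta_{y}$ and $\theta_{y}\theta_{y}^{\ast}$ commute with $\theta_{x}$ for a.e.\ $x$. They then commute with every operator $\pi(h)|_{H} = \int h(x)\theta_{x} \, d\mu(x)$, and so with all of $\mathcal{A}|_{H}$. By Schur's lemma, both are scalar, and therefore equal to $\|\theta_{y}\|^{2}I$.

\emph{Step 4: the symmetric set.} Let $Y := \{y : \theta_{y} \neq 0\}$. This set is measurable, and $\mu(Y) > 0$ because $\mathcal{A}$ acts non-trivially on $H$. For a.e.\ $y \in Y$, the operator $u_{y} := \theta_{y}/\|\theta_{y}\|$ is unitary by Step 3, and \eqref{compressed} says that
\begin{equation}\label{conjugate} \theta_{s_{y}(x)} = u_{y}\theta_{x}u_{y}^{\ast} \quad \text{for a.e. } x \in X. \end{equation}
In particular $s_{y}(x) \in Y$ if and only if $x \in Y$, for a.e.\ $x$. So $Y$ is symmetric.

The functions $r_{\phi,\psi}(x) = \langle \theta_{x}\phi,\psi \rangle$ vanish outside $Y$, and their closed span $V$ is separable by Step 1. For $y$ as in \eqref{conjugate},
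\begin{displaymath} r_{\phi,\psi} \circ s_{y} = r_{u_{y}^{\ast}\phi,u_{y}^{\ast}\psi}, \qquad \phi,\psi \in H. \end{displaymath}
Thus $S_{y}V = V$ for a.e.\ $y \in Y$, as required. \end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}] Suppose that the theorem fails for some $\delta \in (0,1]$. Then there are finite quandles $X_{n}$ with $\disc(X_{n}) \leq 1/n$, and sets $A_{n} \subset X_{n}$ of density at least $\delta$ containing fewer than $|X_{n}|^{2}/n$ progressions. Let $X$ and $A$ be their ultraproducts, and write
\begin{displaymath} r(y) := \mu(A \cap s_{y}A) = \langle S_{y}1_{A},1_{A} \rangle \quad \text{and} \quad Z := \{y : r(y) = 0\}. \end{displaymath}
Then $\mu(A) \geq \delta$ and $\int_{A} r \, d\mu = 0$, so $A \subset Z$.

Write $r = \sum_{j} r_{j}$ as in Proposition \ref{decomposition}. Up to a null set, $Z$ belongs to the $\sigma$-algebra generated by the functions $r_{j}$. Hence there is a set $K$, measurable with respect to finitely many of them, say $r_{1},\ldots,r_{N}$, such that $\mu(K \triangle Z) < \delta^{3}/8$. The function
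\begin{displaymath} w := 1_{A} - \frac{\delta}{2} - \frac{4}{\delta^{2}}1_{K \triangle Z} \end{displaymath}
has positive integral. Apply Proposition \ref{localisation} to $w$ and $Y_{1},\ldots,Y_{N}$. Let $C$ be the resulting symmetric set, and let $\mu_{C}$ be the normalised restriction of $\mu$ to $C$. Then
\begin{displaymath} \mu_{C}(A) > \frac{\delta}{2} + \frac{4}{\delta^{2}}\mu_{C}(K \triangle Z). \end{displaymath}
Since $A \subset Z$ and $\mu_{C}(A) \leq 1$, this implies
\begin{equation}\label{final} \mu_{C}(K \cap A) > \frac{\delta}{2} \quad \text{and} \quad \mu_{C}(K \setminus Z) < \frac{\delta^{2}}{4}. \end{equation}

By Lemma \ref{exact}, we may regard $C$ as a connected limit quandle, with Loeb measure $\mu_{C}$. For $j \leq N$, the function $r_{j}1_{C}$ is tame on $C$ if $C \subset Y_{j}$, and it vanishes otherwise. By Proposition \ref{tameImpliesAP}, these functions are almost periodic on $C$. So $K \cap C$ belongs to the $\sigma$-algebra $\calK$ of $C$. Moreover, the set $\Mid(A \cap C)$, formed in $C$, is disjoint from $Z$. Proposition \ref{apRoth} now gives
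\begin{displaymath} \mu_{C}(K \setminus Z) \geq \mu_{C}(K \cap A)^{2}, \end{displaymath}
which contradicts \eqref{final}. \end{proof}

\end{document}
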